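\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\M}{\mathcal M}
\newcommand{\DL}{{}^{\lambda}\!\Delta}
\newcommand{\q}{\mathsf q}

\title{A short proof of the Aguilar-Balslev-Combes theorem\\
for axial analytic asymptotically cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalvin proved an Aguilar-Balslev-Combes theorem for the Laplacian on a
manifold whose metric is analytic along the axis of an end and tends, at no
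prescribed rate, to a product metric. We give a short proof of all its
assertions, in the Dirichlet, Neumann and boundaryless cases. The complex
scaled Laplacian plus one is inverted by the Lax-Milgram lemma, and the inverse
differs by a compact operator from an explicitly diagonalizable one. The proof
needs no Shapiro-Lopatinski\v{\i} analysis, no global $H^2$ estimates and no
perturbation theory of sectorial forms. It also works under a weaker
hypothesis: the metric may converge in $C^0$ instead of $C^1$.
\end{abstract}

\section{Introduction}

Let $(\M,\mathsf g)$ be a Riemannian manifold made of a compact part and an end
$\mathbb R_+\times\Omega$ with compact cross-section $\Omega$. Suppose that on
the end the metric continues analytically in the axial variable to a sector,
and tends there to a product metric. Let $\Delta$ be the Laplacian on
functions, with the Dirichlet or the Neumann condition if $\M$ has a boundary.
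Kalvin~\cite[Theorem~3.2]{K} showed that the complex scaling method of Aguilar,
Balslev and Combes~\cite{AC,BC}, in the form given to it by Hunziker~\cite{H},
applies to $\Delta$ however slowly the metric converges. The scaling deforms
$\Delta$ into operators $\DL$ whose essential spectrum is a union of rays. Their
discrete eigenvalues are the poles of the continued resolvent matrix elements,
and $\Delta$ has no singular continuous spectrum. The purpose of this paper is
to simplify the proof.

The proof in~\cite{K} has two main steps. In the first, $\DL$ is represented by
a form relative to the inner product of $L^2(\M)$. A first order term of this
form is estimated, and Kato's theory of analytic families is applied. In the
second, the essential spectrum is found from the theory of non-homogeneous
elliptic boundary value problems. This involves a verification of the
Shapiro-Lopatinski\v{\i} condition, an isomorphism theorem in the infinite
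cylinder, global $H^2$ estimates for $\DL$ and for its adjoint, Peetre's lemma,
and singular sequences corrected to satisfy the deformed Neumann condition. The
same approach is used in the later papers~\cite{K2,K3}, and we know of no other
proof in this generality. For exactly cylindrical ends see also~\cite{Cano}.

We replace these steps by two observations.

(i) If one integrates against the complex volume form of the scaled metric,
then the form of $\DL+1$ has no first order term and is coercive pointwise. The
Lax-Milgram lemma gives an inverse $S_\lambda$, which is analytic in $\lambda$
because inversion of bounded operators is analytic.

(ii) Up to a compact operator, $S_\lambda$ equals the corresponding inverse on
an exact semi-cylinder, where variables separate. This yields both inclusions
for the essential spectrum at once.

One elementary inequality of Caccioppoli type proves (ii). It also shows that
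$S_\lambda^{-1}-1$ is the closure of $\DL$ from smooth compactly supported
functions, as the theorem requires. Only at that point do we use elliptic
regularity, in its classical local and qualitative form, and only there does the
Neumann case need separate attention. No derivative of the metric is estimated
at infinity. The m-sectoriality of $\DL$ and the $H^2$ description of its domain,
which are intermediate results of~\cite{K}, are neither used nor reproved.

The individual devices have precedents. Forms weighted by the complex Jacobian
are customary for perfectly matched layers, e.g.~\cite{KP,HN}, and the deformed
volume form and its Green identity are already in~\cite{K}. Compactness of
resolvent differences for divergence form operators whose coefficients agree at
infinity is studied in much greater generality by Ouhabaz and
Stollmann~\cite{OS} and by Georgescu and Gol\'enia~\cite{GG}. Removal of the
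compact part is the decomposition principle~\cite{DL}. We prove directly the
case we need. The identification of the closure adapts the cutoff proof of
essential selfadjointness on complete manifolds~\cite{St}; smooth solutions with
compactly supported data serve the same purpose for the Dirichlet problem
in~\cite{K3}. To prove density of the scaled analytic vectors we borrow the
Cauchy transform argument of rational approximation~\cite[Chapter~II]{Ga}, in
place of the Gaussian approximation in~\cite{H,K}. The concluding deduction is
the standard Aguilar-Balslev-Combes argument, as in~\cite{K}.

Section~\ref{s2} describes the manifolds, and Section~\ref{s3} states the
theorem. The coercive form is introduced in Section~\ref{s4}. Steps (i) and (ii)
occupy Sections~\ref{s5} and~\ref{s6}, and Section~\ref{s7} finishes the proof.

\section{Axial analytic asymptotically cylindrical ends}\label{s2}

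Let $\Omega$ be a smooth compact manifold of dimension $n$, possibly with
boundary. Put $\Pi=\mathbb R_+\times\Omega$ and $\Pi_T=(T,\infty)\times\Omega$.
We consider a smooth connected oriented manifold $\M=\M_c\cup\Pi$ of dimension
$n+1$, where $\M_c$ is compact and contains $(0,1)\times\Omega$. The compact sets
$\M\setminus\Pi_T$ exhaust $\M$. As in~\cite{K}, the boundary $\partial\M$ is
empty whenever $\partial\Omega$ is. Smooth functions are smooth up to
$\partial\M$, and compact supports may meet $\partial\M$.

On $\Pi$ a smooth Riemannian metric $\mathsf g$ of $\M$ takes the form
\[
\mathsf g=\mathfrak g_0(x)\,dx^2+2\mathfrak g_1(x)\,dx+\mathfrak g_2(x),
\qquad \mathfrak g_k(x)\in C^\infty\mathrm T^*\Omega^{\otimes k}.
\]

\begin{defn}\label{end}
The end $\Pi$ is \emph{axial analytic and asymptotically cylindrical} if there
are an angle $\alpha\in(0,\pi/4)$ and a Riemannian metric $\mathfrak h$ on
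$\Omega$ such that:
\begin{itemize}
\item[i.] each $\mathfrak g_k$ extends to an analytic function on
$\mathbb S_\alpha=\{z:|\arg z|<\alpha\}$ with values in the smooth complex tensor
fields on $\Omega$;
\item[ii.] $(\mathfrak g_0,\mathfrak g_1,\mathfrak g_2)(z)\to(1,0,\mathfrak h)$
uniformly on $\Omega$ as $z\to\infty$ in $\mathbb S_\alpha$.
\end{itemize}
\end{defn}

In~\cite{K} the convergence in ii is required in the $C^1$ norm on $\Omega$, so
every manifold treated there is covered here.

\section{The Aguilar-Balslev-Combes theorem}\label{s3}

Fix $\mathsf s\in C^\infty(\mathbb R)$ with $\mathsf s=0$ on $(-\infty,1]$,
$0\leq\mathsf s'\leq1$, and $\mathsf s'(x)=1$ for large $x$. For $R>0$ and
$\lambda$ in the disk $\mathcal D_\alpha=\{|\lambda|<\sin\alpha\}$ set
$z_\lambda(x)=x+\lambda\mathsf s(x-R)$. For $x>0$ both $z_\lambda(x)/x$ and
$z'_\lambda(x)$ lie in $1+\mathcal D_\alpha$. Consequently
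\begin{equation}\label{z}
z_\lambda(x)\in\mathbb S_\alpha,\quad \Re z_\lambda(x)>x/4,\quad
\Re z'_\lambda(x)>1/4,\quad \Re\bigl(1/z'_\lambda(x)\bigr)>1/4 .
\end{equation}
The scaled metric $\mathsf g_\lambda$ equals $\mathsf g$ outside $\Pi_R$, and
\[
\mathsf g_\lambda=(z'_\lambda)^2\mathfrak g_0(z_\lambda)\,dx^2
+2z'_\lambda\mathfrak g_1(z_\lambda)\,dx+\mathfrak g_2(z_\lambda)
\quad\text{on }\Pi .
\]
For real $\lambda$ it is the pullback of $\mathsf g$ by the diffeomorphism
$\varkappa_\lambda$ of $\M$ that sends $(x,y)\in\Pi$ to $(z_\lambda(x),y)$ and
fixes the other points. If $R$ is large, $\mathsf g_\lambda$ is non-degenerate
for all $\lambda\in\mathcal D_\alpha$ (Lemma~\ref{coef}). Then the coordinate
formula
\[
\DL=-(\det\mathsf g_\lambda)^{-1/2}\sum_{\ell,m}\partial_\ell\,
(\det\mathsf g_\lambda)^{1/2}\,\mathsf g_\lambda^{\ell m}\,\partial_m
\]
continues the Laplacian of $\mathsf g_\lambda$ analytically from real $\lambda$
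to $\mathcal D_\alpha$.

If $\partial\M\neq\varnothing$, let $r\geq0$ be a smooth function that vanishes
exactly on $\partial\M$, with $|dr|_{\mathsf g}=1$ there. Up to a nonvanishing
factor, the normal derivative for $\mathsf g_\lambda$ is
$\mathsf g_\lambda^{-1}(du,dr)$, and the deformed Neumann condition says that it
is zero on $\partial\M$. Let $\mathbf C(\DL)$ consist of all
$u\in C_c^\infty(\M)$ satisfying the boundary condition under consideration:
none, Dirichlet, or deformed Neumann. We regard $\DL$ as an operator on
$\mathbf C(\DL)$ in the space $L^2(\M)$. The measure $\dvol$, the inner product
$(\cdot,\cdot)$ and the norm $\|\cdot\|$ are those of $\mathsf g$.

The \emph{thresholds} $0\leq\nu_1<\nu_2<\dots$ are the distinct eigenvalues of
the Laplacian $\Delta_\Omega$ of $(\Omega,\mathfrak h)$ with the same type of
boundary condition. Put
\[
\Sigma_\lambda=\{\nu_j+(1+\lambda)^{-2}\xi^2:\ j\in\mathbb N,\ \xi\geq0\}.
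\]
Thus $\mu\in\Sigma_\lambda$ means that $\mu=\nu_j$ or
$\arg(\mu-\nu_j)=-2\arg(1+\lambda)$ for some $j$.

Let $\mathscr E$ be the set of entire functions $f:\mathbb C\to C^\infty(\Omega)$
such that $\|f(z)\|_{L^2(\Omega)}=O((\Re z)^{-N})$ as $z\to\infty$ in the sector
$|\Im z|\leq(1-\epsilon)\Re z$, for every $N$ and every $\epsilon\in(0,1)$. The
set $\mathcal A$ of \emph{analytic vectors} consists of those $F\in L^2(\M)$ that
agree on $\Pi$ with an element of $\mathscr E$.

For a closed operator $A$, the essential spectrum $\sigma_{ess}(A)$ is the set of
$\mu$ for which $A-\mu$ is not Fredholm on the domain of $A$ with the graph norm.
The discrete spectrum $\sigma_d(A)$ is the set of isolated eigenvalues of finite
algebraic multiplicity.

\begin{thm}\label{main}
Let $(\M,\mathsf g)$ have an end as in Definition~\ref{end}. There is $R_0>0$,
independent of $\mathsf s$, such that for $R\geq R_0$ and
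$\lambda\in\mathcal D_\alpha$ the following hold.
\begin{itemize}
\item[1.] The operator $\DL$ on $\mathbf C(\DL)$ is closable. Its closure, again
written $\DL$, is selfadjoint if and only if $\lambda=0$. We write
$\Delta={}^0\!\Delta$.
\item[2.] The spectrum $\sigma(\DL)$ does not depend on $\mathsf s$ or $R$.
\item[3.] $\sigma_{ess}(\DL)=\Sigma_\lambda$.
\item[4.] $\sigma(\DL)=\sigma_{ess}(\DL)\cup\sigma_d(\DL)$.
\item[5.] If $\lambda$ moves continuously in $\mathcal D_\alpha$, a point of
$\sigma_d(\DL)$ stays in $\sigma_d(\DL)$ until $\sigma_{ess}(\DL)$ reaches it.
\item[6.] For $F,G\in\mathcal A$ the function $((\Delta-\mu)^{-1}F,G)$ of
$\mu\in\mathbb C\setminus[0,\infty)$ continues meromorphically to
$\mathbb C\setminus\sigma_{ess}(\DL)$. The points that are poles for at least one
pair $F,G$ are exactly those of $\sigma_d(\DL)$.
\item[7.] Let $\Im\lambda\neq0$. A real $\mu$ that is not a threshold is an
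eigenvalue of $\Delta$ if and only if $\mu\in\sigma_d(\DL)$.
\item[8.] The singular continuous spectrum of $\Delta$ is empty.
\end{itemize}
\end{thm}

As usual, the continuation in assertion~6 starts from the half-plane $\Re\mu<0$.
For $\Im\lambda>0$ it agrees with the original function in the upper half-plane
and passes through the real axis into the strips between the rays of
$\Sigma_\lambda$. The non-real points of $\sigma_d(\DL)$ are the resonances of
$\Delta$.

\section{Geometry of the scaled metric}\label{s4}

In this section we attach a coercive form to $\DL+1$. Tensors act bilinearly on
complex covectors, and pointwise norms and the divergence refer to $\mathsf g$.
Put
\[
w_\lambda=(\det\mathsf g_\lambda/\det\mathsf g)^{1/2},\qquad
a_\lambda=w_\lambda\mathsf g_\lambda^{-1},\qquad\text{so that}\qquad
\DL u=-w_\lambda^{-1}\operatorname{div}(a_\lambda du).
\]
The branch is the continuous one with $w_\lambda=1$ outside $\Pi_R$.

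\begin{lem}\label{coef}
There are $R_0,c>0$, independent of $\mathsf s$ and $\lambda$, such that for
$R\geq R_0$ the tensor $\mathsf g_\lambda$ is non-degenerate, $w_\lambda$ and
$a_\lambda$ are smooth on $\M$, and
\begin{equation}\label{pos}
\Re w_\lambda\geq c,\qquad \Re a_\lambda(\xi,\bar\xi)\geq c|\xi|^2
\quad\text{for all complex covectors }\xi .
\end{equation}
In the supremum norm, $w_\lambda$ and $a_\lambda$ are bounded analytic functions
of $\lambda\in\mathcal D_\alpha$.
\end{lem}

\begin{proof}
Outside $\Pi_R$ we have $w_\lambda=1$ and $a_\lambda=\mathsf g^{-1}$. At
$(x,y)\in\Pi_R$ use the frame formed by $\partial_x$ and an
$\mathfrak h$-orthonormal basis. The matrix $\mathbf g(z)$ of the continued
metric tends to the identity as $z\to\infty$ in $\mathbb S_\alpha$. The matrix of
$\mathsf g_\lambda$ is $J\mathbf g(z_\lambda)J$, where
$J=\diag(z'_\lambda,1,\dots,1)$. By~\eqref{z} it is invertible for large $x$, and
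\begin{equation}\label{asy}
w_\lambda=z'_\lambda\Bigl(\frac{\det\mathbf g(z_\lambda)}{\det\mathbf g(x)}\Bigr)^{1/2}
=z'_\lambda+o(1),\qquad
a_\lambda=\diag(1/z'_\lambda,z'_\lambda,\dots,z'_\lambda)+o(1)
\end{equation}
as $x\to\infty$, uniformly in $y$, $\lambda$, $\mathsf s$ and $R$. Now~\eqref{z}
gives~\eqref{pos} and a uniform bound, once $R_0$ is large. The coefficients are
analytic in $\lambda$ at each point. By the uniform bound and Cauchy's estimates
they are analytic in the supremum norm.
\end{proof}

From now on $R\geq R_0$. Let $\mathbf C$ be $C_c^\infty(\M)$, or in the Dirichlet
case its subspace of functions vanishing on $\partial\M$. Let $V\subset L^2(\M)$
be the closure of $\mathbf C$ in the norm $\|u\|_1=(\|du\|^2+\|u\|^2)^{1/2}$. This
space does not depend on $\lambda$. Define bounded symmetric \emph{bilinear}
forms on $L^2(\M)$ and on $V$ by
\begin{equation}\label{forms}
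\langle u,v\rangle_\lambda=\int_\M w_\lambda uv\,\dvol,\qquad
\q_\lambda[u,v]=\int_\M\bigl(a_\lambda(du,dv)+w_\lambda uv\bigr)\dvol .
\end{equation}
By~\eqref{pos}, each continuous linear functional on $L^2(\M)$ equals
$\langle\cdot,v\rangle_\lambda$ for a unique $v\in L^2(\M)$, and
\begin{equation}\label{coer}
\Re\,\q_\lambda[u,\bar u]\geq c\|u\|_1^2,\qquad u\in V.
\end{equation}
For $u\in C^\infty(\M)$ and $v\in C_c^\infty(\M)$ the divergence theorem gives
\begin{equation}\label{green}
\q_\lambda[u,v]=\langle(\DL+1)u,v\rangle_\lambda
-\int_{\partial\M}a_\lambda(du,dr)\,v\,\dvol_{\partial\M}.
\end{equation}

\section{The analytic family of inverse operators}\label{s5}

By~\eqref{coer} and the Lax-Milgram lemma, $Q_\lambda:u\mapsto\q_\lambda[u,\cdot]$
is an isomorphism of $V$ onto its dual. Define a bounded operator
$S_\lambda:L^2(\M)\to V$ by
$S_\lambda f=Q_\lambda^{-1}\langle f,\cdot\rangle_\lambda$, that is,
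\begin{equation}\label{S}
\q_\lambda[S_\lambda f,v]=\langle f,v\rangle_\lambda,\qquad v\in V.
\end{equation}
It is injective, since $V$ is dense in $L^2(\M)$. By Lemma~\ref{coef} the
operator $Q_\lambda$, its inverse, and hence $S_\lambda$ are analytic in
$\lambda\in\mathcal D_\alpha$ in the operator norm. In this section we show that
$S_\lambda=(\DL+1)^{-1}$.

\begin{lem}[Caccioppoli inequality]\label{cacc}
There is $C$ such that for all $u\in V$ and all real $\theta\in C_c^\infty(\M)$
\[
\|\theta u\|_1^2\leq C\bigl(|\q_\lambda[u,\theta^2\bar u]|+\|u\,d\theta\|^2\bigr).
\]
\end{lem}

\begin{proof}
With $\psi=\theta u$, the product rule gives
\[
\q_\lambda[u,\theta^2\bar u]=\int_\M\bigl(
a_\lambda(d\psi-u\,d\theta,\ d\bar\psi+\bar u\,d\theta)+w_\lambda|\psi|^2\bigr)\dvol .
\]
The real part is at least
$c\|\psi\|_1^2-C\|\psi\|_1\|u\,d\theta\|-C\|u\,d\theta\|^2
\geq\frac c2\|\psi\|_1^2-C'\|u\,d\theta\|^2$.
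\end{proof}

We shall use the classical local regularity theorem for variational problems,
which is proved by difference quotients; see~\cite{N}
or~\cite[Theorems~4.16 and~4.18]{M}. In our notation it reads as follows.
\begin{quote}\it
Let $a$, $w$, $h$ be smooth and complex-valued, with $\Re a(\xi,\bar\xi)>0$ for
all complex covectors $\xi\neq0$. If $u\in V$ and
$\int(a(du,dv)+wuv)\dvol=\int hv\,\dvol$ for all $v\in\mathbf C$, then $u$ is
smooth up to the boundary.
\end{quote}
Thus $u=S_\lambda f$ is smooth when $f\in C_c^\infty(\M)$. Comparing~\eqref{green}
with~\eqref{S}, we see that $(\DL+1)u=f$ and that in the Neumann case
$a_\lambda(du,dr)=0$ on $\partial\M$. In the Dirichlet case $u=0$ on
$\partial\M$, because $u\in V$.

\begin{prop}\label{core}
The operator $\DL+1$ on $\mathbf C(\DL)$ is closable, and its closure is
$S_\lambda^{-1}$.
\end{prop}

\begin{proof}
Write $P$ for the differential expression $\DL+1$. By~\eqref{green},
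$S_\lambda Pu=u$ for $u\in\mathbf C(\DL)$. As $S_\lambda$ is bounded and
injective, it suffices to prove that $P\mathbf C(\DL)$ is dense in $L^2(\M)$. So
let $v\in L^2(\M)$ satisfy $\langle Pu,v\rangle_\lambda=0$ for all
$u\in\mathbf C(\DL)$. We show that $v=0$.

For $T>R$ choose a real $\theta\in C_c^\infty(\M)$ with $\theta=1$ outside
$\Pi_T$ and $|d\theta|\leq C/T$. Choose $\chi\in C_c^\infty(\M)$ equal to $1$ near
$\supp\theta$. In the Neumann case replace $\chi$ by
\[
\chi-r\,b\,a_\lambda(d\chi,dr),
\]
where $b\in C^\infty(\M)$ equals $1/a_\lambda(dr,dr)$ on $\partial\M$. The new
function, still called $\chi$, is compactly supported and equal to $1$ near
$\supp\theta$, and it satisfies $a_\lambda(d\chi,dr)=0$ on $\partial\M$. Hence in
all three cases $\chi S_\lambda f\in\mathbf C(\DL)$ for $f\in C_c^\infty(\M)$, and
\begin{equation}\label{comm}
0=\langle P\chi S_\lambda f,v\rangle_\lambda
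=\langle f,\chi v\rangle_\lambda+\langle[P,\chi]S_\lambda f,v\rangle_\lambda .
\end{equation}
The commutator $[P,\chi]$ is a first order operator with compactly supported
smooth coefficients, so it is bounded from $V$ to $L^2(\M)$. The Lax-Milgram
lemma provides $\tilde v\in V$ with
\begin{equation}\label{vt}
\q_\lambda[\tilde v,\phi]=-\langle[P,\chi]\phi,v\rangle_\lambda,\qquad\phi\in V.
\end{equation}
Take $\phi=S_\lambda f$. By~\eqref{S}, the symmetry of $\q_\lambda$,
and~\eqref{comm}, we get
$\langle f,\tilde v\rangle_\lambda=\langle f,\chi v\rangle_\lambda$ for all
$f\in C_c^\infty(\M)$. Therefore $\tilde v=\chi v$. Next take
$\phi=\theta^2\overline{\tilde v}$. The right side of~\eqref{vt} vanishes, since
$\chi=1$ near $\supp\theta$. Lemma~\ref{cacc}, applied to $\tilde v$, gives
\[
\|\theta v\|^2\leq C\|v\,d\theta\|^2\leq C'T^{-2}\|v\|^2
\]
with $C'$ independent of $T$. Letting $T\to\infty$ we obtain $v=0$.
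\end{proof}

\section{Location of the essential spectrum}\label{s6}

Here we compare $S_\lambda$ with its analogue for the limit tensor
$(1+\lambda)^2dx^2+\mathfrak h$ on $\Pi_R$. Put
\begin{align*}
\langle u,v\rangle^\infty&=(1+\lambda)\int_{\Pi_R}uv\,dx\dvol_{\mathfrak h},\\
\q^\infty[u,v]&=(1+\lambda)\int_{\Pi_R}\bigl((1+\lambda)^{-2}\partial_xu\,\partial_xv
+\mathfrak h^{-1}(d_yu,d_yv)+uv\bigr)\,dx\dvol_{\mathfrak h}.
\end{align*}
These forms have the shape~\eqref{forms}, with bounded coefficients $w^\infty$,
$a^\infty$ that vanish outside $\Pi_R$. Since $z_\lambda'=1+\lambda$ for large
$x$, \eqref{asy} shows that
\begin{equation}\label{delta}
\delta(T):=\sup_{\Pi_T}\bigl(|a_\lambda-a^\infty|+|w_\lambda-w^\infty|\bigr)\to0
\quad\text{as }T\to\infty .
\end{equation}
Let $V^\infty\subset V$ be the closure of the set of functions in $\mathbf C$
supported in $\Pi_R$. On $V^\infty$ the form $\q^\infty$ is coercive in the sense
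of~\eqref{coer}. Thus there is a bounded operator $S^\infty:L^2(\M)\to V^\infty$
with $\q^\infty[S^\infty f,v]=\langle f,v\rangle^\infty$ for all $v\in V^\infty$.

\begin{lem}\label{comp}
The operator $S_\lambda-S^\infty$ is compact in $L^2(\M)$.
\end{lem}

\begin{proof}
Let $f_k\to0$ weakly in $L^2(\M)$. Fix $\chi\in C_c^\infty(\M)$ with $\chi=1$
outside $\Pi_{R+1}$, and put
\[
u_k=S_\lambda f_k\in V,\qquad e_k=(1-\chi)u_k-S^\infty f_k\in V^\infty .
\]
Both sequences tend to zero weakly in $V$. By Rellich's theorem they tend to zero
in $L^2$ on compact sets. So does $du_k$, by Lemma~\ref{cacc}, because
$\q_\lambda[u_k,\theta^2\bar u_k]=\langle f_k,\theta^2\bar u_k\rangle_\lambda\to0$.
The definitions of $S_\lambda$ and $S^\infty$ give
\[
\q^\infty[e_k,\bar e_k]=(\q^\infty-\q_\lambda)[u_k,\bar e_k]-\q^\infty[\chi u_k,\bar e_k]
+\langle f_k,\bar e_k\rangle_\lambda-\langle f_k,\bar e_k\rangle^\infty .
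\]
Take $T$ so large that $\chi=0$ on $\Pi_T$, and split the integrals on the right.
The part over $\M\setminus\Pi_T$ tends to zero, since each product contains one
of $u_k$, $du_k$, $\bar e_k$, and the other factor is bounded in $L^2$. The part
over $\Pi_T$ is at most $C\delta(T)$ in modulus, with $C$ independent of $k$ and
$T$. By~\eqref{delta} and coercivity, $\|e_k\|_1\to0$. Hence
$(S_\lambda-S^\infty)f_k=e_k+\chi u_k\to0$ in $L^2(\M)$.
\end{proof}

Write $b_j(\xi)=\nu_j+(1+\lambda)^{-2}\xi^2$. Since $\Re(1+\lambda)^{-2}>0$, we have
\begin{equation}\label{b}
\Re b_j(\xi)\geq0,\qquad |b_j(\xi)|\geq\max(\nu_j,\xi^2/4).
\end{equation}
As $\nu_j\to\infty$, the set $\{(\lambda,\mu):\mu\in\Sigma_\lambda\}$ is closed in
$\mathcal D_\alpha\times\mathbb C$. Moreover $\mathbb C\setminus\Sigma_\lambda$ is
connected: moving from any of its points in the direction $-(1+\lambda)^{-2}$,
one reaches the half-plane $\Re\mu<0$ without meeting $\Sigma_\lambda$.

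\begin{thm}\label{ess}
We have $\sigma_{ess}(\DL)=\Sigma_\lambda$. The resolvent $(\DL-\mu)^{-1}$ is
meromorphic in $\mathbb C\setminus\Sigma_\lambda$, and its set of poles is
$\sigma(\DL)\setminus\Sigma_\lambda=\sigma_d(\DL)$.
\end{thm}

\begin{proof}
By Proposition~\ref{core}, $S_\lambda$ is an isomorphism of $L^2(\M)$ onto the
domain of $\DL$, and
\[
(\DL-\mu)S_\lambda=I-(\mu+1)S_\lambda .
\]
By Lemma~\ref{comp}, $\DL-\mu$ is therefore Fredholm exactly when
$I-(\mu+1)S^\infty$ is. The latter operator is the direct sum of the identity on
$L^2(\M\setminus\Pi_R)$ and an operator on $L^2(\Pi_R)$. On $\Pi_R$, expand in the
eigenfunctions of $\Delta_\Omega$ and take the sine transform in $x-R$. This
diagonalizes $\q^\infty$ on $V^\infty$ and turns $S^\infty$ into multiplication by
$1/(b_j(\xi)+1)$. So $I-(\mu+1)S^\infty$ becomes multiplication by
\[
\frac{b_j(\xi)-\mu}{b_j(\xi)+1},\qquad j\in\mathbb N,\ \xi>0 .
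\]
The multiplier is nonzero almost everywhere, so the operator is injective with
dense range. Hence it is Fredholm if and only if it is invertible, that is, if
and only if the multiplier is bounded away from zero. By~\eqref{b} this means
$\mu\notin\Sigma_\lambda$.

The analytic Fredholm theorem~\cite[Theorem~C.8]{DZ} states that an analytic
family of Fredholm operators on a connected open set, invertible at one point,
has a meromorphic inverse whose principal parts have finite rank. Apply it to
$I-(\mu+1)S_\lambda$ on $\mathbb C\setminus\Sigma_\lambda$; this family is the
identity at $\mu=-1$. It follows that the resolvent is meromorphic there and that
its poles are isolated eigenvalues with Riesz projections of finite rank. There
are no other discrete eigenvalues, as $\Sigma_\lambda$ has no isolated points.
\end{proof}

\section{Meromorphic continuation of the matrix elements}\label{s7}

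Let $F\in\mathcal A$ agree on $\Pi$ with $f\in\mathscr E$. Put $F_\lambda=F$ outside
$\Pi$, and $F_\lambda(x,\cdot)=f(z_\lambda(x))$ on $\Pi$. For real $\lambda$ this is
$F\circ\varkappa_\lambda$. Note that $\bar F\in\mathcal A$, since
$z\mapsto\overline{f(\bar z)}$ belongs to $\mathscr E$.

\begin{lem}\label{dense}
For $F\in\mathcal A$ the function
$\mathcal D_\alpha\ni\lambda\mapsto F_\lambda\in L^2(\M)$ is analytic. For each
$\lambda\in\mathcal D_\alpha$ the space $\{F_\lambda:F\in\mathcal A\}$ is dense in
$L^2(\M)$.
\end{lem}

\begin{proof}
Outside $\Pi_R$ we have $F_\lambda=F$. For $x>R$, \eqref{z} gives
$\|f(z_\lambda(x))\|_{L^2(\Omega)}\leq C/x$ uniformly in $\lambda$. Thus
$F_\lambda$ is bounded in $L^2(\M)$. It is analytic because $(F_\lambda,v)$ is
analytic for every $v\in C_c^\infty(\M)$.

Suppose that $H\in L^2(\M)$ and $\int HF_\lambda\dvol=0$ for all $F\in\mathcal A$.
Taking $f=0$ we find that $H=0$ outside $\Pi$. Fix $\phi\in C^\infty(\Omega)$, and
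let $m$ be the image of the finite measure $H\phi\,e^{-z_\lambda^2}\dvol$ on $\Pi$
under the map $(x,y)\mapsto z_\lambda(x)$. It is carried by the curve
$\mathfrak L=z_\lambda([0,\infty))$. By~\eqref{z} this curve is a smooth graph over
$[0,\infty)$, so it has zero area and connected complement. The choice
$f(z)=e^{-z^2-tz}\phi$ gives $\int e^{-tz}\,dm(z)=0$ for $t\geq0$. Hence
\[
\hat m(\zeta):=\int\frac{dm(z)}{z-\zeta}
=\int_0^\infty e^{t\zeta}\int e^{-tz}\,dm(z)\,dt=0\qquad\text{for }\Re\zeta<0 .
\]
The function $\hat m$ is analytic off $\mathfrak L$, so it vanishes almost
everywhere. It is locally integrable, and $\partial_{\bar\zeta}\hat m=-\pi m$ in
the sense of distributions; thus $m=0$. Since $z_\lambda$ is a homeomorphism onto
$\mathfrak L$, we get $\int_\Pi H\psi(x)\phi(y)\dvol=0$ for all
$\psi\in C_c(\mathbb R_+)$. As $\phi$ is arbitrary, $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
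Assertions~{\it 3} and~{\it 4} are contained in Theorem~\ref{ess}.

{\it 1.} Closability is Proposition~\ref{core}. By~\eqref{S},
$(f,S_0f)=\|S_0f\|_1^2\geq\|S_0f\|^2$. Hence $S_0$ is selfadjoint, and
$\Delta=S_0^{-1}-1$ is selfadjoint and nonnegative. For non-real $\lambda$ the
spectrum of $\DL$ is not real, by assertion~{\it 3}. For real $\lambda\neq0$ the
real function $\varrho=1/w_\lambda$ equals $1$ outside $\Pi_R$ and tends to
$1/(1+\lambda)$ at infinity, so $d\varrho\not\equiv0$. For real
$v\in C_c^\infty(\M\setminus\partial\M)$ and $u=\varrho v$, \eqref{green} gives
\[
(\DL u,v)-(u,\DL v)=\q_\lambda[u,\varrho v]-\q_\lambda[v,\varrho u]
=\int_\M v^2a_\lambda(d\varrho,d\varrho)\dvol .
\]
This is positive for a suitable $v$, so $\DL$ is not symmetric.

{\it 6.} For real $\lambda$ the map $\varkappa_\lambda$ is an isometry of
$(\M,\mathsf g_\lambda)$ onto $(\M,\mathsf g)$. So $u\mapsto u\circ\varkappa_\lambda$
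is an automorphism of $L^2(\M)$ and of $V$ that carries
$\langle\cdot,\cdot\rangle_0$ and $\q_0$ to $\langle\cdot,\cdot\rangle_\lambda$ and
$\q_\lambda$. It therefore intertwines $S_0$ with $S_\lambda$, and for
$F,G\in\mathcal A$ we obtain
\[
\langle S_\lambda^kF_\lambda,(\bar G)_\lambda\rangle_\lambda=(S_0^kF,G),
\qquad k=1,2,\dots
\]
The left side is analytic in $\lambda$, so the equality holds throughout
$\mathcal D_\alpha$. Multiplying by $(\mu+1)^{k-1}$ and summing, we find for $\mu$
near $-1$ that
\begin{equation}\label{abc}
M_\lambda(\mu):=\langle(\DL-\mu)^{-1}F_\lambda,(\bar G)_\lambda\rangle_\lambda
=((\Delta-\mu)^{-1}F,G).
\end{equation}
By Theorem~\ref{ess}, $M_\lambda$ is meromorphic on the connected set
$\mathbb C\setminus\Sigma_\lambda$, with poles only in $\sigma_d(\DL)$. It is the
required continuation. Conversely, let $K\neq0$ be the leading Laurent
coefficient of the resolvent at a point of $\sigma_d(\DL)$. By Lemma~\ref{dense},
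$\langle KF_\lambda,(\bar G)_\lambda\rangle_\lambda\neq0$ for some
$F,G\in\mathcal A$, and then $M_\lambda$ has a pole at that point.

{\it 2.} Neither $\Sigma_\lambda$ nor the right side of~\eqref{abc} involves
$\mathsf s$ or $R$. By uniqueness of continuation and assertions~{\it 3},~{\it 4}
and~{\it 6}, they determine $\sigma(\DL)$.

{\it 5.} Let $\mu\notin\Sigma_{\lambda_0}$. Choose a connected open set $O$ that
contains $-1$ and $\mu$ and has compact closure in
$\mathbb C\setminus\Sigma_{\lambda_0}$. For $\lambda$ near $\lambda_0$ it misses
$\Sigma_\lambda$, by the closedness noted after~\eqref{b}. By~\eqref{abc},
$M_\lambda=M_{\lambda_0}$ on $O$ for all $F,G\in\mathcal A$. In view of
assertion~{\it 6}, the property $\mu\in\sigma_d(\DL)$ is thus locally constant on
$\{\lambda\in\mathcal D_\alpha:\mu\notin\Sigma_\lambda\}$.

{\it 7.} Let $\Im\lambda>0$; for $\Im\lambda<0$ interchange the half-planes. Then
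$\Sigma_\lambda$ meets the closed upper half-plane only at the thresholds,
and~\eqref{abc} holds for $\Im\mu>0$. Let $\mu$ be real and not a threshold, and
let $\mathsf P$ be the orthogonal projection onto $\ker(\Delta-\mu)$. The spectral
theorem gives
\[
\lim_{\epsilon\downarrow0}i\epsilon\,M_\lambda(\mu+i\epsilon)=-(\mathsf PF,G).
\]
So $M_\lambda$ has at most a simple pole at $\mu$, and has one exactly when
$(\mathsf PF,G)\neq0$. Since $\mathcal A$ is dense by Lemma~\ref{dense},
assertion~{\it 6} shows that $\mu\in\sigma_d(\DL)$ if and only if
$\mathsf P\neq0$.

{\it 8.} Let $\Im\lambda>0$ and $F=G\in\mathcal A$. The set
$Z=\mathbb R\cap\sigma(\DL)$ is closed and countable, and $M_\lambda$ is analytic
near $\mathbb R\setminus Z$. By Stone's formula, the spectral measure of $\Delta$
associated with $F$ has the density $\pi^{-1}\Im M_\lambda$ on
$\mathbb R\setminus Z$. Hence it has no singular continuous part. The singular
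continuous subspace of $\Delta$ is thus orthogonal to the dense set $\mathcal A$,
and so it is trivial.
\end{proof}

\end{document}
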